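\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\proof}{\smallskip\noindent{\bf Proof:} }
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}\vskip 0.1in}
\newcommand{\F}{\mathcal F}
\newcommand{\kX}{k\langle X\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{A short proof of Elek's theorem on the amenability of skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Elek's theorem on amenable
and non-amenable skew fields, over an arbitrary base field. The
non-amenability of the free field, with the optimal constant, is obtained from
its universal property by one application of the rank-nullity formula. All the
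amenable examples come from a single growth estimate.

\section{Introduction}

\begin{definition}
Fix a commutative field $k$. A $k$-algebra $A$ is called amenable when, given
a finite dimensional subspace $S\subseteq A$ and $\epsilon>0$, one can find a
non-zero finite dimensional subspace $V\subseteq A$ with
$$\dim_k SV<(1+\epsilon)\dim_k V .$$
Here $SV$ is the $k$-span of the products $sv$, $s\in S$, $v\in V$.
\end{definition}
Below, algebras are unital and $k$ is central in every skew field. A
\emph{subspace} is always a finite dimensional $k$-subspace, and
$|V|=\dim_kV$. Thus $A$ is non-amenable exactly when some subspace $S$ and
some $\alpha>1$ satisfy
\begin{equation}\label{expand}
|SV|\geq\alpha|V|\qquad\text{for all subspaces }V\subseteq A .
\end{equation}
Our aim is to prove the following theorem of Elek \cite{E1}.

\begin{theorem}\label{main}
Over any commutative field $k$:
\begin{description}
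\item[(a)] Every skew field of finite dimension over its center is amenable.
\item[(b)] Every skew field of finite Gelfand-Kirillov transcendence degree is
amenable.
\item[(c)] Some finitely generated amenable skew field has infinite
Gelfand-Kirillov transcendence degree.
\item[(d)] A skew field containing a non-amenable skew field is non-amenable.
\item[(e)] Cohn's free field on two or more generators is non-amenable.
\end{description}
\end{theorem}

The main difficulty lies in (e). In \cite{E1} it is proved for $k=\mathbb C$,
using Bekka's amenable representations, the operators affiliated to a free
group factor, and Linnell's description \cite{Lin} of the free field. Elek
later treated all fields \cite[Theorem 4]{E2} by a homological argument, which
involves the opposite of the free field and a two-term bimodule resolution.
One can also apply Gromov's leading term argument \cite[Section 3]{Gro} to
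Malcev-Neumann series, but this needs Lewin's embedding theorem \cite{Lew}.
The proof in Section 4 uses none of these tools. It takes only the universal
property by which the free field is constructed, and compares the dimensions
of two vector spaces.

For (c), the paper \cite{E1} quotes a theorem of Aizenbud on polycyclic
groups, and D'Adderio \cite{DA} gave further examples by way of the lower
transcendence degree of \cite{Z2}. Here an example is checked directly. The
proofs of (a), (b) and (d) are shortened forms of known arguments.

\section{Growth and amenability}

Call a sequence of positive numbers $a_n$ \emph{subexponential} if
$\limsup a_n^{1/n}\leq 1$. The next lemma, which gives the amenability in (a),
(b) and (c) alike, combines the usual growth argument with the passage from
$W$ to $rW$ used in \cite{E1}.

\begin{lemma}\label{growth}
Let $D$ be a skew field. Suppose that for each subspace $S\ni 1$ there are
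$0\neq r\in D$ and non-zero subspaces $W_1,W_2,\dots$ of $D$ such that
$SrW_n\subseteq W_{n+1}$ and $|W_n|$ is subexponential. Then $D$ is amenable.
\end{lemma}
\proof
Otherwise (\ref{expand}) holds for some $S$, which we may enlarge to contain
$1$. Taking $V=rW_n$ gives $|W_{n+1}|\geq\alpha|W_n|$ for every $n$, so
$|W_n|$ grows exponentially. \qed

\begin{definition}[\cite{GK}]
The Gelfand-Kirillov transcendence degree of a skew field $D$ is
$$\sup_{S}\ \inf_{0\neq r\in D}\ \limsup_{n\to\infty}
\frac{\log|(k+Sr)^n|}{\log n}\,,$$
the supremum being taken over the subspaces $S\subseteq D$ with $1\in S$.
\end{definition}

\begin{proposition}\label{pb}
A skew field of finite Gelfand-Kirillov transcendence degree is amenable.
\end{proposition}
\proof
Given $S\ni1$, choose $r\neq0$ for which the upper limit above is finite. The
spaces $W_n=(k+Sr)^n$ have polynomially bounded dimensions and
$SrW_n\subseteq W_{n+1}$, so Lemma \ref{growth} applies. \qed

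We turn to the example for (c). Let $K=k(x_1,x_2,\dots)$ be the commutative
rational function field, and let $\delta$ be its $k$-derivation with
$\delta(x_i)=x_{i+1}$. The formal series $\sum_{j\leq m}c_jt^j$, where
$m\in\mathbb Z$ and $c_j\in K$, multiplied according to the rule
$$t^jc=\sum_{i\geq0}\binom ji\delta^i(c)\,t^{j-i}\qquad(j\in\mathbb Z,\ c\in K),$$
form the classical skew field $L$ of pseudo-differential operators
\cite[Section 2.3]{C1}. Leading terms in $L$ multiply as if $t$ were central:
\begin{equation}\label{lead}
(ct^m+\cdots)(c't^{m'}+\cdots)=cc'\,t^{m+m'}+\cdots ,
\end{equation}
the dots standing for lower powers of $t$. Let $A\subseteq L$ be the
$k$-algebra generated by $x_1$ and $t$. This is Smith's algebra of
intermediate growth \cite{Sm}. The lower bound below is the leading term
estimate of \cite{GK}; see also \cite{Z1}.

\begin{proposition}\label{pc}
The skew field $D\subseteq L$ generated over $k$ by $x_1$ and $t$ is amenable,
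and its Gelfand-Kirillov transcendence degree is infinite.
\end{proposition}
\proof
Since $tx_i-x_it=x_{i+1}$, the monomials $x_1^{a_1}x_2^{a_2}\cdots t^j$ with
non-negative exponents, almost all zero, form a basis of $A$. Give $t$ weight
$1$ and $x_i$ weight $i$, and let $A_n$ be spanned by the monomials of weight
at most $n$. The commutation relations are homogeneous, so
$A_mA_n\subseteq A_{m+n}$. The sequence $|A_n|$ is subexponential, because
$$\sum_{n\geq0}|A_n|z^n=(1-z)^{-2}\prod_{i\geq1}(1-z^i)^{-1}<\infty
\qquad\text{for }0<z<1 .$$
If non-zero $a,b\in A_m$ had $aA\cap bA=0$, then $|A_{m+n}|\geq2|A_n|$ for all
$n$, which is impossible. So $A$ is an Ore domain, and $D$ consists of the
fractions $ab^{-1}$ with $a,b\in A$, $b\neq0$. A basis of a subspace
$S\subseteq D$ has a common right denominator $r\neq0$, and then
$Sr\subseteq A_m$ for some $m$. Lemma \ref{growth} with $W_n=A_{mn}$ shows
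that $D$ is amenable.

Now let $S$ be spanned by $1,x_1,\dots,x_d$, and let $r=ct^m+\cdots$ be any
non-zero element of $D$, with $c\neq0$. By (\ref{lead}),
$$(s_1r)(s_2r)\cdots(s_nr)=s_1s_2\cdots s_n\,c^n\,t^{mn}+\cdots
\qquad(s_i\in S).$$
Taking the coefficient of $t^{mn}$ therefore maps $(Sr)^n$ linearly onto
$S^nc^n$, whence
$$|(k+Sr)^n|\geq|(Sr)^n|\geq|S^n|=\binom{n+d}{d}.$$
The transcendence degree is thus at least $d$, and $d$ is arbitrary. \qed

\begin{proposition}\label{pa}
A skew field $D$ of finite dimension over its center $Z$ is amenable.
\end{proposition}
\proof
Let $B$ be the $k$-span of a $Z$-basis of $D$. Given a subspace $S\ni1$, there
is a subspace $C\subseteq Z$ with $1\in C$ and $SB\subseteq CB$. Put
$W_n=C^nB$. As $C$ is central, $SW_n=C^nSB\subseteq W_{n+1}$ and
$|W_n|\leq(n+1)^{|C|}|B|$. Apply Lemma \ref{growth} with $r=1$. \qed

\section{Extensions of non-amenable skew fields}

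The following count of kernel and image goes back to \cite{Z2} and \cite{E1};
see also \cite[Section 2]{Gre}. Induction on $|V|$ makes coordinates
unnecessary.

\begin{proposition}\label{pd}
Let $D\subseteq E$ be skew fields and $S\subseteq D$ a subspace. If
$|SV|\geq\alpha|V|$ for all subspaces $V$ of $D$, then the same holds for all
subspaces $V$ of $E$. In particular, $E$ is non-amenable whenever $D$ is.
\end{proposition}
\proof
The case $V=0$ is trivial. For $0\neq V\subseteq E$, choose a left $D$-linear
map $\pi:E\to D$ with $\pi(V)\neq0$, and put $V_0=V\cap\ker\pi$, so that
$|V_0|<|V|$. The map $\pi$ sends $SV$ onto $S\pi(V)$ and vanishes on $SV_0$.
By induction on $|V|$,
$$|SV|\geq|SV_0|+|S\pi(V)|\geq\alpha|V_0|+\alpha|\pi(V)|=\alpha|V| .$$
\qed

\section{The non-amenability of the free field}

We recall Cohn's construction (\cite[Section 4.5]{C1},
\cite[Section 7.5]{C2}). An $n\times n$ matrix over the free algebra $\kX$ is
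\emph{full} if it is not the product of an $n\times(n-1)$ and an
$(n-1)\times n$ matrix over $\kX$.

\begin{definition}\label{free}
The free field $\F$ on $X$ is the skew field containing $\kX$ which is
obtained by universally inverting the full matrices. That is, every full
matrix is invertible over $\F$, and every $k$-algebra homomorphism $\kX\to T$
taking the full matrices to invertible ones extends uniquely to a $k$-algebra
homomorphism $\F\to T$.
\end{definition}

Fix distinct generators $x_1,\dots,x_d\in X$. The idea comes from the Cayley
tree of a free group. Every function on the edges of a tree is the gradient of
a function on the vertices, and the constants have gradient zero. Hence a
non-empty finite subgraph has more vertices than edges. The next lemma says
that in $\F$, too, gradients can be prescribed at will. Its proof is the
standard use of triangular matrices to extend a derivation to a universal
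localization, see Bergman and Dicks \cite{BD}.

\begin{lemma}\label{gradient}
For any $k$-linear maps $g_1,\dots,g_d:\F\to\F$ there is a $k$-linear map
$f:\F\to\F$ such that
$$f(x_ia)-x_if(a)=g_i(a)\qquad(a\in\F,\ 1\leq i\leq d).$$
\end{lemma}
\proof
Regard $\F$ as a subalgebra of $\End_k(\F)$, acting by left multiplication.
Let $T$ be the $k$-algebra of the matrices
$\left(\begin{smallmatrix}a&\phi\\0&a\end{smallmatrix}\right)$ with $a\in\F$
and $\phi\in\End_k(\F)$. Define a homomorphism $\rho:\kX\to T$ by
$$\rho(x_i)=\begin{pmatrix}x_i&g_i\\0&x_i\end{pmatrix},$$
with $0$ in the corner for any remaining generators. After reordering rows and
columns, the image of a full matrix $P$ has the form
$$\begin{pmatrix}P&Q\\0&P\end{pmatrix},\quad\text{with inverse}\quad
\begin{pmatrix}P^{-1}&-P^{-1}QP^{-1}\\0&P^{-1}\end{pmatrix}$$
over $T$. So $\rho$ extends to $\F$. Its diagonal entry is an endomorphism of
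$\F$ fixing $\kX$, hence the identity, by uniqueness. Write
$\rho(a)=\left(\begin{smallmatrix}a&\phi_a\\0&a\end{smallmatrix}\right)$. The
corner of the equation $\rho(x_ia)=\rho(x_i)\rho(a)$ reads
$$\phi_{x_ia}=x_i\circ\phi_a+g_i\circ a .$$
Evaluating both sides at $1\in\F$, we see that the $k$-linear map
$f(a)=\phi_a(1)$ is a solution. \qed

\begin{proposition}\label{pe}
Every non-zero subspace $V\subseteq\F$ satisfies
$$|V+x_1V+\dots+x_dV|\geq d\,|V|+1 .$$
\end{proposition}
\proof
Put $U=V+x_1V+\dots+x_dV$ and consider the map
$$\nabla:\Hom_k(U,\F)\longrightarrow\Hom_k(V,\F)^d,\qquad
(\nabla f)_i(v)=f(x_iv)-x_if(v).$$
Under $(fc)(u)=f(u)c$, the source and the target are right vector spaces over
$\F$, of dimensions $|U|$ and $d|V|$, and $\nabla$ is $\F$-linear. It is onto:
extend the given maps $V\to\F$ to $k$-linear maps $\F\to\F$, apply
Lemma \ref{gradient}, and restrict the solution to $U$. Its kernel is
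non-zero, since it contains the inclusion $U\hookrightarrow\F$. By the
rank-nullity formula, $|U|\geq d|V|+1$. \qed

\noindent{\bf Remark:} Equality holds when $V$ consists of the polynomials in
$x_1,\dots,x_d$ of degree at most $n$, for every $n$. The closest earlier
argument is that of \cite{E2}: Lemma \ref{gradient} is a dual form of the
exactness, over $\F$, of the two-term bimodule resolution. The simplification
is that this form follows at once from Definition \ref{free} and can be
restricted directly to $V$.

\vskip 0.15in
\noindent
Taking $d=2$ in Proposition \ref{pe} gives (\ref{expand}) with
$S=k+kx_1+kx_2$ and $\alpha=2$, which is part (e) of Theorem \ref{main}. Parts
(a), (b), (c) and (d) are Propositions \ref{pa}, \ref{pb}, \ref{pc} and
\ref{pd}, respectively, so the theorem is proved.

\begin{thebibliography}{99}

\bibitem{BD} G. M. Bergman and W. Dicks, Universal derivations and universal
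ring constructions, {\em Pacific J. Math.} {\bf 79} (1978), 293--337.

\bibitem{C1} P. M. Cohn, {\em Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.

\bibitem{C2} P. M. Cohn, {\em Free Ideal Rings and Localization in General
Rings}, Cambridge University Press, 2006.

\bibitem{DA} M. D'Adderio, On isoperimetric profiles of algebras,
{\em J. Algebra} {\bf 322} (2009), 177--209; arXiv:0808.2219.

\bibitem{E1} G. Elek, The amenability and non-amenability of skew fields,
{\em Proc. Amer. Math. Soc.} {\bf 134} (2006), 637--644; arXiv:math/0311375.

\bibitem{E2} G. Elek, Infinite dimensional representations of finite
dimensional algebras and amenability, {\em Math. Ann.} {\bf 369} (2017),
397--439; arXiv:1512.03959.

\bibitem{GK} I. M. Gelfand and A. A. Kirillov, Sur les corps li\'es aux
alg\`ebres enveloppantes des alg\`ebres de Lie, {\em Publ. Math. IH\'ES}
{\bf 31} (1966), 5--19.

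\bibitem{Gre} B. Greenfeld, Amenability is not sensitive to the base field,
arXiv:2608.08161.

\bibitem{Gro} M. Gromov, Entropy and isoperimetry for linear and non-linear
group actions, {\em Groups Geom. Dyn.} {\bf 2} (2008), 499--593.

\bibitem{Lew} J. Lewin, Fields of fractions for group algebras of free groups,
{\em Trans. Amer. Math. Soc.} {\bf 192} (1974), 339--346.

\bibitem{Lin} P. A. Linnell, Division rings and group von Neumann algebras,
{\em Forum Math.} {\bf 5} (1993), 561--576.

\bibitem{Sm} M. K. Smith, Universal enveloping algebras with subexponential
but not polynomially bounded growth, {\em Proc. Amer. Math. Soc.} {\bf 60}
(1976), 22--24.

\bibitem{Z1} J. J. Zhang, On Gelfand-Kirillov transcendence degree,
{\em Trans. Amer. Math. Soc.} {\bf 348} (1996), 2867--2899.

\bibitem{Z2} J. J. Zhang, On lower transcendence degree, {\em Adv. Math.}
{\bf 139} (1998), 157--193.

\end{thebibliography}
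\end{document}
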